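\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Cr}{Cr}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{propos}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Equivariant superrigidity of $\PP^4$]{Equivariant birational superrigidity of the four-dimensional projective space}
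\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheltsov, Mangolte and Shramov showed that $\PP^4$ can be $G$-birationally rigid for at most eight finite groups $G$, proved superrigidity for one of them, and asked about the other seven. We prove that $\PP^4$ is $G$-birationally superrigid for four of these seven, including the Horrocks--Mumford group. This classifies the superrigid actions on $\PP^4$ of all finite groups other than $\PSL_2(\FF_{11})$. We also show that the Horrocks--Mumford group is a maximal finite subgroup of the Cremona group of rank four.
\end{abstract}

\maketitle

\section{Introduction}
All varieties below are complex.

Conjugacy of finite subgroups of the Cremona group $\Cr_n(\CC)$ is studied through equivariant birational geometry, and the basic case is a linear action on $\PP^n$. The groups $G$ for which $\PP^n$ is $G$-birationally rigid were found by D.~Sakovics~\cite{Sa} for $n=2$ and by I.~Cheltsov and C.~Shramov~\cite{CS4} for $n=3$. I.~Cheltsov, F.~Mangolte and C.~Shramov~\cite{CMS} showed that for $n=4$ there are at most eight such groups. To list them, let $H\simeq C_5^2$ be the image of the Heisenberg group in $\PGL_5(\CC)$. Its normalizer $N=H\rtimes\SL_2(\FF_5)$ is the \emph{Horrocks--Mumford group}. The eight groups are $\PSp_4(\FF_3)$, $\PSL_2(\FF_{11})$ and the subgroups $H\rtimes K\subset N$ with
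$$K=C_3,\ C_6,\ Q_8,\ Q_{12},\ \SL_2(\FF_3),\ \SL_2(\FF_5).$$
The authors of~\cite{CMS} proved superrigidity for $\PSp_4(\FF_3)$, which has order $25920$. They asked what happens in the other seven cases, to which their proof does not extend. Our results are as follows.

\begin{theorem}\label{th1}
Let $G=H\rtimes K$, where $K$ is $Q_8$, $Q_{12}$, $\SL_2(\FF_3)$ or $\SL_2(\FF_5)$, so that $|G|=200$, $300$, $600$ or $3000$. Then $\PP^4$ is $G$-birationally superrigid. Moreover, every finite subgroup of $\Cr_4(\CC)$ containing $G$ lies in $\PGL_5(\CC)$. In particular, $N$ is a maximal finite subgroup of $\Cr_4(\CC)$.
\end{theorem}

\begin{theorem}\label{th2}
Let $G\subset\PGL_5(\CC)$ be a finite subgroup not isomorphic to $\PSL_2(\FF_{11})$. Then $\PP^4$ is $G$-birationally superrigid if and only if $G$ is conjugate to $\PSp_4(\FF_3)$ or to one of the four groups of Theorem~\ref{th1}.
\end{theorem}

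We do not settle the case of $\PSL_2(\FF_{11})$. For $K=C_3$ and $K=C_6$ superrigidity fails, but we do not decide rigidity.

The use of Nadel vanishing for multiples of a mobile boundary comes from~\cite{CS1}, and the divisibility of Hilbert polynomials of Heisenberg-invariant subschemes comes from~\cite{CS2}. The main difficulty is to exclude surfaces as non-canonical centers. We show that such a surface lies on an invariant quintic. Then we intersect it with two surfaces of degree $15$, Shioda's modular surface and a degeneracy locus of the Horrocks--Mumford bundle, and get incompatible answers.

We write $C_n$ for the cyclic group of order $n$, $Q_8$ for the quaternion group and $Q_{12}$ for the non-abelian group $C_3\rtimes C_4$. The multiplier ideal of a boundary $\Delta$ on $\PP^4$ is $\JJ(\Delta)$, and its zero set is $\Nklt(\Delta)$. Nadel vanishing says that $H^i(\JJ(\Delta)(j))=0$ for $i>0$ and $j+5>\deg\Delta$ (see~\cite[Chapter 9]{La}).

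\section{Biregular geometry of the Heisenberg action}
Let $x_i$, $i\in\mathbb{Z}/5$, be coordinates on $\PP^4$, let $e_i$ be the coordinate points, and let $\zeta$ be a primitive fifth root of unity. The Heisenberg group $\widetilde H\subset\SL_5(\CC)$ is generated by $\sigma\colon x_i\mapsto x_{i+1}$ and $\tau\colon x_i\mapsto\zeta^ix_i$. The group $N$ contains $\mu\colon x_i\mapsto x_{2i}$ and $\iota=\mu^2$. The involution $\iota$ fixes pointwise a line $L$ and a plane $\Pi$. The $H$-orbit $\Lambda$ of $L$ consists of $25$ disjoint lines.

\begin{definition}
The five fixed points of a subgroup $C_5\subset H$ form a \emph{pentahedron}. These points are its \emph{vertices}, and the ten lines joining them are its \emph{edges}.
\end{definition}

The group $N$ is doubly transitive on the six pentahedra. The group $H$ has no fixed points and acts freely outside the $30$ vertices. We need the following classical facts.

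\begin{propos}[\cite{HM}, \cite{BHM1}, \cite{BHM2}]\label{prHM}
\begin{enumerate}
\item The space $W$ of $\widetilde H$-invariant quintic forms has base locus $\Lambda$ and a basis
\begin{gather*}
f_1=\sum x_i^5,\quad f_2=\sum x_i^3x_{i+1}x_{i-1},\quad f_3=\sum x_i^3x_{i+2}x_{i-2},\\
f_4=\sum x_ix_{i+1}^2x_{i-1}^2,\quad f_5=\sum x_ix_{i+2}^2x_{i-2}^2,\quad f_6=x_0x_1x_2x_3x_4.
\end{gather*}
\item There is a rank $2$ bundle $\mathcal F$ on $\PP^4$ with $c_1=5$ and $c_2=10$, equivariant for the preimage of $N$ in $\SL_5(\CC)$. The space $T=H^0(\mathcal F)$ has dimension $4$, the group $\widetilde H$ acts on it trivially, and the map $\bigwedge^2T\to W$ is an isomorphism.
\item The zero scheme $A_s$ of a non-zero $s\in T$ is a surface of degree $10$. It is irreducible (possibly non-reduced), a union of five quadrics, or a union of five double planes. A general $A_s$ meets $L$ in six points.
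\end{enumerate}
\end{propos}

Thus $H$ is transitive on the components of $A_s$, and the Koszul complex gives $h^0(\II_{A_s}(5))=3$. The sections of $\mathcal F$ have no common zero, because $f_1$ defines a smooth quintic. Sending a point to the pencil of sections vanishing at it, we get a morphism
$$\phi\colon\PP^4\setminus\Lambda\to\operatorname{Gr}(2,T)$$
to the Grassmannian of lines in $\PP(T)$. It is given by the linear system $W$.

At the vertex $(\ldots:\zeta^{ki^2}:\ldots)$ the forms $f_2,\ldots,f_6$ take the values
\begin{equation}\label{eqval}
5\zeta^{2k},\quad 5\zeta^{3k},\quad 5\zeta^{4k},\quad 5\zeta^{k},\quad 1,
\end{equation}
and at $e_0$ only $f_1$ is non-zero. Hence no quintic in $W$ contains all the vertices.

\begin{propos}[\cite{BHM1}]\label{prSh}
Shioda's elliptic modular surface of level $5$ has an $N$-equivariant immersion onto a surface $\Sigma\subset\PP^4$ of degree $15$. It is injective except over the vertices, where $\Sigma$ has two transversal branches. The smooth fibers become elliptic normal quintics, on which $H$ acts by translations and $\iota$ acts as $-1$. The $25$ sections become the lines of $\Lambda$. The $12$ singular fibers become pentagons formed by edges, two for each pentahedron.
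\end{propos}

\begin{propos}\label{prE}
Let $E\subset\PP^4$ be an elliptic normal quintic.
\begin{enumerate}
\item The normal bundle of $E$ is semistable \textup{(\cite{EL})}.
\item The quadrics through $E$ define a birational morphism $\psi$ from the blow up of $E$ to $\PP^4$. Its exceptional locus is the proper transform of the secant variety $\Sec E$, a quintic with multiplicity $3$ along $E$. This locus is a $\PP^1$-bundle over $\Sym^2E$, and $\psi$ contracts it onto $\Sym^2E$ embedded as a quintic scroll \textup{(\cite{CK})}.
\end{enumerate}
\end{propos}

\emph{From now on, until the proofs of the main theorems, $G=H\rtimes K$ with $K=Q_8$ or $Q_{12}$.} The group $K$ acts freely on the non-trivial characters of $H$, and the stabilizer in $K$ of every subgroup $C_5\subset H$ is $C_4$. So the $G$-orbit of a vertex consists of two or three pentahedra, and all other orbits have at least $25$ points. After conjugation in $N$, a given vertex becomes $e_0$ and its stabilizer becomes $\langle\tau,\mu\rangle$. This group acts irreducibly on the tangent space at $e_0$, and $H\rtimes\langle\mu\rangle$ is transitive on the ten coordinate lines.

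\begin{lemma}[cf.~\cite{CS2}]\label{lediv}
Let $\mathcal G$ be an $H$-equivariant coherent sheaf on $\PP^4$. If $5\nmid j$, then all $h^i(\mathcal G(j))$ are divisible by $5$. If $\dim\operatorname{Supp}\mathcal G\leq3$, then $\chi(\mathcal G(j))$ is divisible by $5$ for every $j$. Consequently, proper $H$-invariant subvarieties have degree divisible by $5$, and
$$h^0(\JJ(\Delta)(5))\equiv1\pmod 5$$
for every $H$-invariant boundary $\Delta$ of degree less than $10$.
\end{lemma}
\begin{proof}
Irreducible representations of $\widetilde H$ with non-trivial central character have dimension $5$. An integer-valued polynomial of degree at most $3$ has coefficients in $\mathbb Z[\frac16]$, so it vanishes modulo $5$ once it has four roots modulo $5$. The last claim follows from Nadel vanishing and $h^0(\OO(5))=126$.
\end{proof}

\begin{lemma}\label{lesmall}
\begin{enumerate}
\item An irreducible curve which lies in a plane and has stabilizer $C_5$ in $H$ has at least $20$ conjugates under $G$. A $G$-invariant curve of degree at most $20$ either has only $H$-invariant components or is the union of the edges of two pentahedra.
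\item There is no irreducible $G$-invariant curve of geometric genus at most $1$.
\item Every $G$-invariant curve or surface has degree at least $10$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If the stabilizer of a curve in $H$ is $\langle\tau\rangle$, then its stabilizer in $G$ has order dividing $20$. If this order is $20$, the stabilizer permutes four coordinate points cyclically, so it preserves no line or plane. This proves the first claim. In the second claim, a component which is not $H$-invariant has stabilizer $C_5$ and at least ten conjugates. So it has degree at most $2$, and by the first claim it is a line, hence an edge.

(2) Let $G$ act on a smooth curve $B$ of genus at most $1$. If $H$ acted faithfully, it would act by translations of an elliptic curve, and $K$ would act on $H$ through a cyclic group. So the kernel of the action of $H$ is non-trivial. It is $K$-invariant, hence $H$ acts trivially on $B$. But $H$ has no fixed points in $\PP^4$.

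(3) By (1) and (2) there is no invariant curve of degree $5$. An invariant quintic surface is not a union of five planes, since $K$ normalizes no $C_5\subset H$. So it is irreducible, with sectional genus at most $2$. Its equivariant resolution is then birationally ruled over a curve $B$, and $\chi(\OO)\equiv0\pmod5$ gives $g(B)=1$. By the proof of (2), the group $H$ preserves a general fiber over $B$. So it has a fixed point, a contradiction.
\end{proof}

\begin{lemma}\label{letriple}
A quintic which has multiplicity at least $3$ at all fixed points of $\tau$ and of $\sigma$ coincides with $F_0=\{f_4=f_5\}$. The quintic $F_0$ contains no other vertices, and its tangent cone at $e_0$ is the cone over the smooth cubic surface
\begin{equation}\label{eqcubic}
x_1x_2^2+x_4x_3^2-x_2x_4^2-x_3x_1^2=0.
\end{equation}
\end{lemma}
\begin{proof}
It is enough to consider an eigenvector $f$ of $\widetilde H$. All exponents in $f$ are at most $2$. Put $\theta_i=x_i\partial/\partial x_i-1$. Then $f$ and all $\theta_i\theta_jf$ vanish at $(1,\ldots,1)$.

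If the character of $f$ is non-trivial, then after exchanging the two pentahedra and applying a power of $\mu$ we may assume that $\tau f=\zeta f$. So
$$f=\sum_jz^j\sigma^j\big(a\,x_0x_1x_3^2x_4+b\,x_0x_1^2x_2^2\big),\qquad z^5=1.$$
The operator $\theta_1\theta_4$ gives $b(1+z^2+z^3)=0$, and then $\theta_0^2$ gives $a(z^2+z^3)=0$. Thus $f=0$. For $f=c_4f_4+c_5f_5+c_6f_6$ the operator $\theta_0^2$ gives $c_4+c_5=0$, and then $c_6=0$. The remaining claims follow from~\eqref{eqval} and by direct computation.
\end{proof}

\begin{lemma}\label{lecan}
A $G$-invariant quintic $F$ belongs to $W$, is normal, and has canonical singularities.
\end{lemma}
\begin{proof}
The character of $H$ on the equation of $F$ is $K$-invariant, hence trivial. By Lemma~\ref{lediv} the quintic is reduced and $H$ is transitive on its components. It is irreducible, since $K$ normalizes no $C_5\subset H$. An irreducible plane quintic has at most six singular points, so $F$ is normal by Lemma~\ref{lesmall}(3).

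The pair $(\PP^4,F)$ is log canonical. Otherwise $\chi(\JJ(cF))=h^0(\JJ(cF))=0$ for some $c<1$, whereas this number is $1$ modulo $5$. If the pair is not plt, it has a minimal log canonical center of dimension at most $1$. By subadjunction~\cite{Ka2} this center is a point or a smooth curve of genus at most $1$. Its orbit $Z$ is a disjoint union of such centers, so $h^0(\OO_Z(1))\geq\deg Z\geq10$. But $H^1(\II_Z(1))=0$ by the vanishing theorem for unions of log canonical centers~\cite{Am}, so $h^0(\OO_Z(1))\leq5$. Hence the pair is plt. Thus $F$ is klt and Gorenstein, so it is canonical.
\end{proof}

Let $E$ be a smooth fiber of $\Sigma$. Since $H$ acts freely near $E$, we may pass to the quotient by $H$. The normal bundle $\NN$ of the elliptic curve $E/H$ has rank $3$ and degree $1$, so it is stable by Proposition~\ref{prE}. In particular,
\begin{equation}\label{eqstab}
\text{every non-zero map from $\NN$ to a line bundle of degree $1$ is surjective.}
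\end{equation}

\begin{lemma}\label{lefib}
Let $E$ be a smooth fiber of $\Sigma$ and let $F$ be an $H$-invariant quintic hypersurface.
\begin{enumerate}
\item Unless $F$ is singular along the whole of $E$, it is smooth at all points of $F\cap E$. If in addition $E\subset F$, then every effective divisor on $F$ has non-negative degree on $E$.
\item Suppose that $F$ is $G$-invariant and singular along $E$. Blow up $E$, and let $\widehat F$, $\widehat\Sigma$ be the proper transforms. Then the conclusions of \textup{(1)} hold for $\widehat F$ and the fiber $\widehat E\subset\widehat\Sigma$ lying over $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in the quotient by $H$. A divisor of multiplicity $k$ along a curve gives a non-zero twisted section of the $k$-th symmetric power of the conormal bundle. So for the claim on degrees it suffices to show that the normal bundle in the threefold is semistable of degree $0$.

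(1) Here $F\cdot E=1$, which settles the case $E\not\subset F$. If $E\subset F$, the differential of the equation is a map from $\NN$ to a line bundle of degree $1$. If it is non-zero, it is surjective by~\eqref{eqstab}. Its kernel has degree $0$ and is semistable, since $\NN$ is stable.

(2) By Lemma~\ref{lecan} we have $\mult_EF=2$, and $F$ is anticanonical in the quotient. So $F$ defines a non-zero form $q\colon\Sym^2\NN\to\det\NN$. The curve $\widehat E$ corresponds to the trivial subbundle $\lambda\subset\NN$ normal to $E$ in $\Sigma$, and $\widehat F\cdot\widehat E=1$. Assume that $\widehat E\subset\widehat F$, that is, $q(\lambda,\lambda)=0$. If $q(\lambda,\cdot)=0$, then $q$ is a non-zero traceless endomorphism of the stable rank $2$ bundle $\NN/\lambda$, which is impossible. So $q(\lambda,\cdot)$ is surjective by~\eqref{eqstab}. Hence $\widehat F$ is smooth and transversal to the exceptional divisor along $\widehat E$. The normal bundle of $\widehat E$ in $\widehat F$ is an extension of $\lambda$ by the kernel of $\NN/\lambda\to\det\NN$, and both have degree $0$.
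\end{proof}

\section{Multiplicities of mobile systems along surfaces}
\begin{definition}
A \emph{mobile boundary} is $D=\frac5n\MM$, where $\MM$ is a $G$-invariant linear system of degree $n$ on $\PP^4$ without fixed components. When a $\QQ$-divisor is needed, we replace $\MM$ by the average of the $G$-translates of a general member.
\end{definition}

\begin{propos}\label{prsurf}
For every mobile boundary $D$ and every surface $S\subset\PP^4$ one has $\mult_SD\leq1$.
\end{propos}

In the rest of this section we assume that $\mult_SD>1$, where $S$ is the $G$-orbit of an irreducible surface. Put $\delta=\deg S$. Since $\deg D^2=25$, we have $\delta\in\{10,15,20\}$.

\begin{lemma}\label{lequintic}
The surface $S$ lies on a $G$-invariant quintic.
\end{lemma}
\begin{proof}
Take $c<2$ with $c\mult_SD\geq2$. The quintics in $U=H^0(\JJ(cD)(5))$ contain $S$, and $\dim U\equiv1\pmod5$. Suppose that none of them is $G$-invariant. The group $K/\{\pm1\}$ is $C_2^2$ or $S_3$, so its representation $U\cap W$ has even dimension. Also $U\cap W\neq W$, and the dimension of $U/(U\cap W)$ is divisible by $|K|$. So $\dim U$ is even and differs from $6$, which gives
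\begin{equation}\label{eq16}
h^0(\II_S(5))\geq16.
\end{equation}

By Lemma~\ref{lediv}, invariant systems of degree at most $4$ have no fixed components. In particular, $S$ lies on no cubic. Let $C\subset\PP^3$ and $\Xi\subset\PP^2$ be general linear sections of $S$, and let $\rho_S,\rho_C,\rho_\Xi$ be the Hilbert functions. Let $\gamma_j$ be the dimension of the cokernel of $H^0(\II_C(j))\to H^0(\II_\Xi(j))$. Then
$$\rho_C(j)=\sum_{i\leq j}(\rho_\Xi(i)+\gamma_i),\qquad h^1(\II_C(j))\leq\sum_{i>j}\gamma_i.$$
As $D$ is mobile, a plane curve of degree $k$ contains fewer than $5k$ points of $\Xi$.

If $\delta\geq15$, the first values of $\rho_\Xi$ are at least $1,3,6,10,11,12$. So $h^0(\II_C(4))\leq4$ and $h^0(\II_C(5))\leq13$. Then $S$ lies on no quartic by Lemma~\ref{lediv}, and~\eqref{eq16} fails.

Let $\delta=10$. No nine points of $\Xi$ lie on a conic: otherwise the tenth point would be monodromy invariant, and would single out an $H$-invariant plane in $S$. No five points are collinear. Considering the fixed part of a pencil of cubics through $\Xi$, we see that there is no such pencil. So $\rho_\Xi$ takes the values $1,3,6$, then $9$ or $10$, then $10$.

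The ideal of $\Xi$ is generated in degrees at most $4$. This is clear if $\rho_\Xi(3)=10$. Otherwise note that the five-dimensional space of quartics through $\Xi$ has no fixed curve. Indeed, at least six points lie off any line, and they impose at least six conditions on cubics; at least two points lie off any conic. So $\Xi$ is linked by a cubic and a quartic to a scheme of length $2$, and its generators have degrees $3,4,4$.

Suppose that $S$ lies on no quartic. Then~\eqref{eq16} gives $\rho_C(5)\leq40$, so $\sum_{i\leq5}\gamma_i\leq1$. If $\gamma_i=0$ for all $i\leq4$, then $\gamma_5=0$ by the previous paragraph. So $\gamma_5=0$ in any case, hence $\gamma_i=0$ for $i\geq5$ and $h^1(\II_C(j))\leq1$ for all $j$. Now $h^1(\II_S)=0$ and $h^1(\II_S(j))\leq h^1(\II_S(j-1))+1$. By Lemma~\ref{lediv} we get $h^1(\II_S(3))=0$. Thus the quartics through $C$ lift to $S$. They exist since $\rho_C(4)\leq30$, a contradiction.

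So $Q=H^0(\II_S(4))\neq0$. From $\rho_C(4)\geq29$ we get $\dim Q=5$. Then $\rho_S(5)\geq65+39$, that is, $h^0(\II_S(5))\leq22$. Let $Q'$ be the span of the products of $Q$ with linear forms. The restrictions of $Q$ to $\PP^3$ and $\PP^2$ have dimensions $5$ and at least $4$, and its restriction to a general line contains two coprime forms. Restricting $Q'$ step by step gives $\dim Q'\geq5+5+4+4=18$. On the other hand, $Q'$ is a $G$-equivariant quotient of $H^0(\OO(1))\otimes Q$, which is the regular representation of $H$. So $\dim Q'\equiv0$ or $1$ modulo $|K|$. No number from $18$ to $22$ has this property.
\end{proof}

Fix a $G$-invariant quintic $F\supset S$ and write
$$D|_F=mS+R,\qquad m>1,\quad R\geq0.$$

\begin{lemma}\label{leflat}
Let $E$ be a smooth fiber of $\Sigma$. Let $P$ be the exceptional divisor of the blow up of $E$, and let $\widehat S$ be the proper transform of $S$. Then every irreducible curve $Z\subset\widehat S\cap P$ dominates $E$ and satisfies $P\cdot Z\geq0$. In particular, if $S$ meets $E$, then $E\subset S$.
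\end{lemma}
\begin{proof}
We pass to the quotient by $H$, so that $P$ is the bundle of lines in $\NN$. Let $f$ be its fiber and let $\xi=-P|_P$. The proper transform of $D$ cuts out on $P$ an effective divisor $D_P\equiv f+k\xi$, where $k=\mult_ED$, and $\mult_ZD_P>1$.

By Riemann--Roch and stability, every line bundle of degree $0$ is a subbundle of $\NN$ in a unique way. Call the corresponding sections of $P$ \emph{flat}. They sweep out a surface $\Theta$. By~\cite[Theorem 3.1]{Mi}, the nef and pseudoeffective cones of $P$ are both spanned by $f$ and $3\xi+f$. If $Z\cap\Theta=\varnothing$, it follows that $(3\xi+f)\cdot Z=0$. Then $Z$ is not in a fiber and $P\cdot Z=\frac13f\cdot Z>0$. If $Z$ is a flat section, then $P\cdot Z=0$.

Otherwise $Z$ meets a flat section $\lambda\neq Z$. The normal bundle $\lambda^{-1}\otimes(\NN/\lambda)$ of $\lambda$ in $P$ is stable of rank $2$ and degree $1$, and $D_P\cdot\lambda=1$. Blow up $\lambda$. The proper transform of $D_P$ cuts out on the exceptional ruled surface an effective divisor $D'$ with $\mult_yD'>1$ at a point $y$ of the proper transform of $Z$. The flat sections of this surface cover it. Let $\lambda'$ be one through $y$. Then $\lambda'^2=D'\cdot\lambda'=1$. If $b$ is the coefficient of $\lambda'$ in $D'$, we get
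$$\mult_yD'\leq b+(D'-b\lambda')\cdot\lambda'=1,$$
a contradiction.
\end{proof}

We have $\Sigma\not\subset F$, since $F$ does not contain all the vertices. So $L\not\subset S$ by Lemma~\ref{leflat}. Moreover, $F$ cuts out on Shioda's surface the $25$ sections and ten fibers, counted with multiplicities. Put
$$\kappa=\sum_{x\in S\cap L}e(\II_L,\OO_{S,x}),$$
where $e$ is the Hilbert--Samuel multiplicity. At a smooth point of $F$ the summand is the local intersection number of $S$ and $L$ on $F$.

\begin{lemma}\label{lekappa}
One has $25\kappa<15\delta$. If $F$ corresponds to an indecomposable element of $\bigwedge^2T$, then $\kappa\leq\delta/5$.
\end{lemma}
\begin{proof}
A general $A_s$ meets each component $S_j$ of $S$ in $10\deg S_j$ points, all outside $\Lambda$. So $\phi(S_j)$ is a two-dimensional family of lines in $\PP(T)$. Let $A'$ be the degeneracy locus of three general sections of $\mathcal F$. It is a surface of degree $c_1^2-c_2=15$. Outside $\Lambda$ it is the preimage of the set of lines in a general plane. Near each point of $S\cap\Lambda$ one of the sections is non-zero, so $A'$ is given there by two equations from $\II_\Lambda$. Hence
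$$15\delta=S\cdot A'\geq25\kappa+\nu,$$
where $\nu$ is the number of points of $S\cap A'$ outside $\Lambda$.

If $F$ is indecomposable, then $\phi(S)$ lies in a smooth hyperplane section of the Grassmannian. Surfaces in a smooth quadric threefold have equal intersection numbers with the two families of planes of $\operatorname{Gr}(2,T)$. So $\nu=10\delta$, which gives the second claim.

Suppose that $\nu=0$. Then a general plane contains no line of $\phi(S_j)$, so $\phi(S_j)$ is the family of lines through a point $s_j\in\PP(T)$. Thus $S_j\subset A_{s_j}$, and $F$ is given by a bivector divisible by $s_j$. In other words, $F=\{s\wedge s'=0\}$ and all $s_j$ lie in the pencil spanned by $s$ and $s'$. The zero schemes of the sections in this pencil are linearly equivalent Weil divisors on $F$, and each is a multiple of its support. Put $A=A_s$. We get $S\sim_\QQ\frac{\delta}{10}A$, so
$$B=m'A+R\sim_\QQ\OO_F(5),\qquad m'=m\delta/10>1.$$

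The space $H^0(\OO_F(5)(-A))$ has dimension $2$. Let $\mathfrak a\subset\OO_F$ be the ideal which it generates. For small $\eta>0$ let $J\subset\OO_F$ be the multiplier ideal of $\mathfrak a^{1-\eta}$ with the boundary $\frac{\eta}{m'}B$. The coefficients along $A$ show that $J\subset\OO_F(-A)$. The pair $(F,\frac\eta{m'}B)$ is klt by Lemma~\ref{lecan}, so $\mathfrak a\subset J$. Since $K_F=0$ and $1-\eta+\eta/m'<1$, Nadel vanishing gives $\chi(J(5))=h^0(J(5))=2$. This contradicts Lemma~\ref{lediv}.
\end{proof}

We shall obtain the opposite inequality from $S\cdot\Sigma=15\delta$. First consider a smooth fiber $E$ contained in the smooth locus of $F$. Then $R\cdot E\geq0$ by Lemma~\ref{lefib}, so $mS\cdot E\leq25$. The number $S\cdot E$ is divisible by $25$, because $H$ acts freely on $E$. Therefore
\begin{equation}\label{eqSE}
S\cdot E\leq0.
\end{equation}
In the situation of Lemma~\ref{lefib}(2), the same argument gives $\widehat S\cdot\widehat E\leq0$ whenever $\widehat E\subset\widehat F$.

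Now consider the pentagons. If $F$ misses the vertices of a pentahedron, it meets each edge in five distinct points and is smooth there. If $F$ contains a vertex, we may assume that this vertex is $e_0$ and that $\mu\in G$. Then $F$ is given by
\begin{equation}\label{eqF}
c_2(f_2+\epsilon f_3)+c_4(f_4+\epsilon f_5)+c_6f_6=0,\qquad\epsilon=\pm1,\quad(c_2,c_4)\neq(0,0).
\end{equation}
It contains the ten coordinate lines. Along the edge $e_0e_1$ the differential of~\eqref{eqF} equals
\begin{equation}\label{eqdF}
x_0x_1\big(c_2x_1^2\,dx_2+\epsilon c_4x_0x_1\,dx_3+c_2x_0^2\,dx_4\big),
\end{equation}
so $F$ is smooth along the edges away from the vertices.

\begin{lemma}\label{lenotriple}
In~\eqref{eqF} one has $c_2\neq0$.
\end{lemma}
\begin{proof}
Otherwise $F$ has triple points at two pentahedra, and we may assume that $F=F_0$ by Lemma~\ref{letriple}. The group $G$ is transitive on the $10$ vertices and on the $20$ edges lying on $F$. The element $\operatorname{diag}(\zeta^{i^2})\in N$ acts on $f_1,\ldots,f_6$ with weights $0,2,3,4,1,0$ and preserves the smooth quadric of decomposable bivectors. So $f_4$ and $f_5$ are isotropic and pair non-trivially. Hence $F$ is indecomposable, and $\kappa\leq\delta/5$.

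Blow up the ten vertices in $\PP^4$, and mark proper transforms by hats. The threefold $\widehat F$ is smooth along its exceptional cubic surfaces~\eqref{eqcubic}. Such a surface $Y$ contains the skew lines $l_1=\{x_2=x_3=0\}$ and $l_2=\{x_1=x_4=0\}$, which come from the branches of $\Sigma$. The element $\tau$ has four fixed points on $Y$, so $\Pic(Y)^\tau$ has rank $3$ by the Lefschetz formula. It is generated by $K_Y,l_1,l_2$, since these span a lattice of discriminant $5$. As $\mu$ exchanges the lines,
$$\widehat S|_Y\sim-aK_Y+b(l_1+l_2),\qquad a,b\in\mathbb Z.$$
The nef classes $-K_Y+l_1+l_2$ and $-K_Y-l_1$ give $a\geq0$ and $2a+3b\geq0$. The multiplicity of $S$ at a vertex is $u=3a+2b$, and $l=\widehat S\cdot l_i=a-b$. Let $w$ be the degree of $\widehat S$ on the proper transform of an edge.

On the plane $x_2=x_3=0$ the equation of $F$ restricts to $x_0x_1^2x_4^2$. Intersecting $S$ with this plane we get
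\begin{equation}\label{eqplane}
\delta=5w+l+3u=5w+10a+5b.
\end{equation}

The four pentagons on $F$ occur among the ten fibers with a common multiplicity $r$. Since $2r\geq3$ and $4r\leq10$, we have $r=2$. Only two more fibers remain. So $F$ is singular along no smooth fiber, as the orbit of such a fiber would account for at least four. Thus $\widehat F\cdot\widehat\Sigma$ consists of $\Lambda$, two smooth fibers, $20$ edges with multiplicity $2$ and $20$ exceptional lines. By~\eqref{eqSE} and~\eqref{eqplane},
$$15\delta=\widehat S\cdot\widehat\Sigma+20u\leq25\kappa+20(2w+l+u)=25\kappa+8\delta-20b.$$
Hence $b\leq-\delta/10$.

For $R$ the corresponding coefficient equals $-mb$, so $R$ has multiplicity at least $-2mb\geq m\delta/5$ at every vertex. Intersecting $R$ with two general quadrics through the coordinate points gives $4(25-m\delta)\geq m\delta$. So $\delta\leq15$ and $\kappa\leq3$. The four pentagons meet $L$ in four distinct points, hence $S$ contains no edge and $w\geq0$. By~\eqref{eqplane} we get $\delta\geq10a+5b$. If $b=-1$, then $\delta=10$ and $a\geq2$, which violates this inequality. If $b\leq-2$, then $\delta\geq-10b\geq20$, again a contradiction.
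\end{proof}

\begin{lemma}\label{lepent}
If $F$ contains a pentahedron, then $S$ is a Cartier divisor on $F$ near its edges, and $S\cdot\ell\leq0$ for every edge $\ell$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lenotriple}, the point $e_0$ is a node of $F$ with tangent cone $x_1x_4+\epsilon x_2x_3=0$. The element $\mu$ exchanges the two rulings, so $S$ is Cartier at $e_0$. Its local equation can be chosen semi-invariant under $\langle\tau,\mu\rangle$, hence invariant under $\tau$. Thus $\tau$ acts trivially on the fibers of $\OO_F(S)$ at both ends of the edge $\ell=e_0e_1$, and $S\cdot\ell$ is divisible by $5$. Since $mS\cdot\ell+R\cdot\ell=5$, it suffices to prove that $R\cdot\ell\geq0$.

Replace $R$ by a multiple which is Cartier near the edges, and let $k$ be its common multiplicity along them. By~\eqref{eqdF}, the conormal bundle of $\ell$ in $F$ extends over the two vertices as
$$\mathcal C=\operatorname{coker}\big((c_2x_1^2,\ \epsilon c_4x_0x_1,\ c_2x_0^2)\colon\OO_\ell(-3)\to\OO_\ell(-1)^{\oplus3}\big),$$
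with frame $x_2,x_3$ at $e_0$. The leading term of $R$ along $\ell$ is a non-zero section $g$ of $\Sym^k\mathcal C\otimes\OO(R)$, regular away from the vertices.

Let $\mathfrak m$ be the ideal of $e_0$ and $I$ the ideal of the four coordinate axes. The terms of~\eqref{eqF} of order at least $3$ at $e_0$ lie in $\mathfrak mI$, and in $\mathfrak m^2I$ if $c_4=0$. So they can be removed, order by order, by a formal change of coordinates which is the identity modulo $I$, and modulo $\mathfrak mI$ if $c_4=0$. On the cone $x_1x_4+\epsilon x_2x_3=0$, the monomial $x_1^\alpha x_3^ix_2^j$ with $\alpha\in\mathbb Z$ has orders $i+j$, $\alpha+2i$ and $\alpha+2j$ along the first three axes. Hence in the new coordinates all monomials of $g$ satisfy $\alpha\geq|i-j|$. In particular, $g$ is regular at $e_0$, and likewise at $e_1$.

If $c_4\neq0$, then $\mathcal C\simeq\OO_\ell^{\oplus2}$, so $R\cdot\ell\geq0$. If $c_4=0$, then $\mathcal C=\OO_\ell(-1)\oplus\OO_\ell(1)$, with the summands generated at $e_0$ by $x_3$ and $x_2$. The change of coordinates alters this frame only by multiples of $x_1^2$, so the inequality $\alpha\geq j-i$ also holds in the original coordinates. A non-zero coefficient of $x_3^ix_2^j$ in $g$ is thus a section of a line bundle of degree $R\cdot\ell+j-i$ vanishing at $e_0$ to order at least $j-i$. Again $R\cdot\ell\geq0$.
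\end{proof}

\begin{proof}[Proof of Proposition~\ref{prsurf}]
Blow up the smooth fibers $E_i$ along which $F$ is singular, if there are any. Let $P_i$ be the exceptional divisors, and put $Z_i=\widehat S\cdot P_i$ and $u_i=\mult_{E_i}S$. By Lemmas~\ref{lefib} and~\ref{lepent}, the divisor $\widehat S$ is Cartier on $\widehat F$ near $\widehat F\cap\widehat\Sigma$. The cycle $\widehat F\cdot\widehat\Sigma$ is the sum of $\widehat\Lambda$ and some fibers. On each of these fibers $\widehat S$ has non-positive degree, by~\eqref{eqSE}, its analogue for $\widehat E$, and Lemma~\ref{lepent}. So $\widehat S\cdot\widehat\Sigma\leq25\,\widehat S\cdot\widehat L$, where the last product is taken on $\widehat F$.

The normal bundle of $E_i$ has degree $25$ in $\PP^4$ and is trivial in $\Sigma$. The blow-up formula~\cite[Theorem 6.7]{Fu} and Lemma~\ref{leflat} give
$$15\delta=\widehat S\cdot\widehat\Sigma+\sum(25u_i-P_i\cdot Z_i)\leq25\Big(\widehat S\cdot\widehat L+\sum u_i\Big).$$

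We claim that $\widehat S\cdot\widehat L+\sum u_i\leq\kappa$. Only the points $o=L\cap E_i$ need attention. Choose local coordinates with $E_i=\{w=y=z=0\}$ and $L=\{t=y=z=0\}$. Then $e(\II_L,\OO_{S,o})$ is the intersection number of $S$ with $g_1=t+\alpha y+\beta z$ and $g_2=\alpha'y+\beta'z$, where the coefficients are general. The divisor of $g_2$ pulls back to $P_i+B$, where $B\supset\widehat L$. So $g_2$ cuts out on $S$ the cycle $u_iE_i$ plus the image of $\widehat S\cdot B$. The function $g_1$ has order $u_i$ on the first part. Since $g_1$ vanishes on $\widehat L$, its order on the second part is at least the local intersection number of $\widehat S$ and $\widehat L$ over $o$. This proves the claim.

Thus $15\delta\leq25\kappa$, contrary to Lemma~\ref{lekappa}.
\end{proof}

\section{Equivariant birational superrigidity of $\PP^4$}
\begin{definition}
The space $\PP^4$ is \emph{$G$-birationally rigid} if every $G$-Mori fiber space which is $G$-birational to it is $G$-isomorphic to it. It is \emph{$G$-birationally superrigid} if every $G$-birational map from $\PP^4$ to a $G$-Mori fiber space is an isomorphism.
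\end{definition}

We keep the assumption that $K=Q_8$ or $Q_{12}$, and fix a mobile boundary $D$.

\begin{lemma}\label{lenosurf}
For $c<\frac32$ the set $\Nklt(cD)$ contains no surface.
\end{lemma}
\begin{proof}
Suppose the contrary, and take the smallest such $c$. Let $S$ be the two-dimensional part of $\Nklt(cD)$. The scheme defined by $\JJ(cD)$ is generically reduced along $S$. By~\cite[Theorem 3.1]{Co} we have $\mult_S(D^2)\geq4/c^2>\frac{16}9$, so $\deg S=10$. By Nadel vanishing the numbers $p_j=h^0(\JJ(cD)(j))$ satisfy
$$p_5-2p_4+p_3=21-10=11.$$
Quartics through $S$ would form a mobile system violating Proposition~\ref{prsurf}. Hence $p_3=p_4=0$ and $p_5=11$.

Non-trivial characters of $H$ come in orbits of length $|K|$. So $K=Q_8$, and $S$ lies on three independent quintics from $W$. A general $A_s$ meets $S$ in at most $100$ points and meets $\Lambda$ in $150$ points, so $L\not\subset S$. As in Lemma~\ref{lekappa}, the image under $\phi$ of each component of $S$ is a two-dimensional family of lines covering $\PP(T)$. It lies in the plane defined by the three quintics. So this plane is the family of lines through a point $s$, and $S=A_s$ by degree. But $h^0(\II_{A_s}(5))=3<11$.
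\end{proof}

\begin{lemma}\label{legenus}
Let a curve $C$ of degree $d$ and geometric genus $g$ be an irreducible component of $\Nklt(cD)$, and let $r$ be the number of its $G$-conjugates. If $5c<j+5-t$ for an integer $j\geq0$ and a rational $t\geq0$, then
$$r(g+\lfloor td\rfloor)\leq h^0(\OO_{\PP^4}(j)).$$
\end{lemma}
\begin{proof}
Take an equivariant log resolution $\pi\colon Y\to\PP^4$ on which distinct conjugate exceptional divisors are disjoint. Decreasing $c$ and perturbing by a small general invariant exceptional divisor, we can write
$$\pi^*\OO(j-t)\sim_\QQ K_Y+B+A$$
with $A$ ample and $B$ invariant and exceptional, so that the following holds. The components of $B$ whose images contain $C$ have coefficients at most $1$. Those with coefficient $1$ exist, map onto $C$, and belong to a single orbit. Let $E$ be the sum of this orbit, and put $\LL=\pi^*\OO(j)(E-\lfloor B\rfloor)$. Kawamata--Viehweg vanishing applies to $\LL(-E)$, so $h^0(\LL|_E)\leq h^0(\OO_{\PP^4}(j))$.

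Let $p\colon E_1\to\widetilde C$ be the map from a component of $E$ to the normalization of $C$. Then $\LL_1=p_*(\LL|_{E_1})$ is a line bundle: by relative vanishing it is generically a quotient of $\OO(j)$, and it is non-zero since $E-\lfloor B\rfloor$ is effective near the generic fiber. For every line bundle $\LL'$ of degree $-\lfloor td\rfloor$ on $\widetilde C$, vanishing on $E_1$ gives $H^1(\LL_1\otimes\LL')=0$. Hence $\deg\LL_1-\lfloor td\rfloor\geq2g-1$, and $h^0(\LL_1)\geq g+\lfloor td\rfloor$.
\end{proof}

In the next proof we use two remarks on four-secant lines.

First, if a divisor of degree $d$ has multiplicity at least $k$ at four points of a line, then its multiplicity $j$ along the line satisfies $d-j\geq4(k-j)$, that is,
\begin{equation}\label{eqsec}
j\geq(4k-d)/3.
\end{equation}

Second, let an elliptic curve $B$ be mapped birationally onto a Heisenberg-invariant curve of degree $10$ in $\PP^4$, with the group acting by translations by $B[5]$. Then the four points $x+B[2]$ are collinear for every $x$. Indeed, as a representation of the theta group, $H^0(\OO_B(1))=V\otimes\CC^2$, where $B[5]$ acts projectively on the first factor and $B[2]$ on the second. The linear forms span a subspace $V\otimes v$. So the evaluations at the four points belong to the pencil of evaluations at $x$ on the subspaces $V\otimes v'$, $v'\in\CC^2$.

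\begin{lemma}\label{lecurve}
For every curve $C$ one has $\mult_CD\leq2$.
\end{lemma}
\begin{proof}
Suppose that $k=\mult_CD>2$, where $C$ is irreducible. For $4/k\leq c<2$ the space $U=H^0(\JJ(cD)(5))$ is non-zero, and its members are singular along $C$. Let $\Psi$ be the union of the curves along which all of them are singular.

A general member of $U$ is normal. If $U$ has a fixed component, this is Lemma~\ref{lecan}. Otherwise a singular surface of a general member would be $G$-invariant by Bertini's theorem, so it would have degree at least $10$. But a reduced plane quintic with ten singular points is a union of five lines determined by these points, so it cannot move. A normal quintic surface has at most $31$ singular points~\cite{Va}, hence $\deg\Psi\leq31$.

The curve $\Psi$ contains no vertex. Otherwise its Zariski tangent space there would be four-dimensional, so all members of $U$ would have triple points at two pentahedra. By Lemma~\ref{letriple} these would be isolated singular points.

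Suppose that $\Psi$ meets $\Sigma$. It cannot meet an edge: the partial derivatives would vanish at five points of the edge, hence on the whole edge. So $\Psi$ meets a smooth fiber. Applying Lemma~\ref{lefib}(1) to a basis of eigenvectors of $U$, we see that $\Psi$ contains the orbit of this fiber, which has degree at least $10$. Therefore
\begin{equation}\label{eqmiss}
\text{if $C$ is not a fiber and its orbit has degree at least $25$, then $C\cap\Sigma=\varnothing$.}
\end{equation}

If $C$ has trivial stabilizer in $H$, its orbit consists of $25$ lines, and one of them is $\iota$-invariant. This line meets $L$ or lies in $\Pi$. The plane $\Pi$ contains the curve of non-trivial $2$-torsion points of the fibers of $\Sigma$, so both options contradict~\eqref{eqmiss}. If the stabilizer is $C_5$, it acts freely, so $C$ is not rational. Then the orbit consists of ten plane cubics, contrary to Lemma~\ref{lesmall}(1).

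So $C$ is $H$-invariant, and its geometric genus $g$ is $1$ modulo $25$. Suppose that $g>1$. By Lemma~\ref{lenosurf} we can apply Lemma~\ref{legenus} with $c=3/k$, $j=3$ and $t=\frac12$. It gives $g=26$ and $\deg C\leq15$. Then $C$ is a Castelnuovo curve of degree $15$, so $h^0(\II_C(2))=3$, contrary to Lemma~\ref{lediv}. Thus $g=1$. By Lemma~\ref{lesmall}(2) the curve $C$ has at least two conjugates, so $\deg C\in\{5,10,15\}$.

If $\deg C=15$, there are exactly two conjugates. So $C$ is $\iota$-invariant, and it misses $\Lambda$ by~\eqref{eqmiss}. A general quintic from $W$ meets $C$ in $75$ points, on which the group $H\rtimes\langle\iota\rangle$ of order $50$ acts freely. This is absurd.

If $\deg C=10$, its four-secant lines sweep out a surface. By~\eqref{eqsec} the multiplicity of $D$ along it exceeds $1$, contrary to Proposition~\ref{prsurf}.

So $C$ is an elliptic normal quintic. Let $C'\neq C$ be a conjugate. The two curves are disjoint, since $C$ is cut out by quadrics and $H$-orbits on $C'$ have $25$ points. Let $\psi$ be the map of Proposition~\ref{prE} for $C$. It transforms $D$ into a boundary of degree $15-5k$.

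If $C'\not\subset\Sec C$, then $\psi$ is an isomorphism near a general point of $C'$, and $\psi(C')$ has degree $10$. By~\eqref{eqsec}, the transformed boundary has multiplicity at least $3k-5>1$ along the surface swept out by the four-secants of $\psi(C')$. This surface contains $\psi(C')$, so $\psi^{-1}$ is an isomorphism at its general point. This again contradicts Proposition~\ref{prsurf}.

Let $C'\subset\Sec C$. Then $C'$ maps $H$-equivariantly to the quintic scroll $Y=\Sym^2C$, and the hyperplane class $h$ of $Y$ has degree $10$ on $C'$. We have $2h\equiv-K_Y+5f$, where $f$ is a ruling. The class $-K_Y$ is nef, and its degree on $C'$ is divisible by $25$. Hence $f\cdot C'=4$. The secants parametrized by a general $f$ sweep out a cubic scroll $V\simeq\FF_1$. It contains $C$ as an anticanonical curve, and it contains four points of $C'$.

If two of these points lie on one secant, the image of $C'$ in $Y$ has degree at most $2$ on $f$, so it is not the diagonal. Then we get a family of four-secants of $C\cup C'$, which is impossible as before. So the four points lie on distinct rulings of $V$. The effective divisor $D|_V-kC$ has degree $5-2k$ on a ruling. Hence it contains each of these four rulings with coefficient at least $3k-5$. Intersecting it with the pullback of a line under $\FF_1\to\PP^2$ gives $10-3k\geq4(3k-5)$, that is, $k\leq2$.
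\end{proof}

\begin{lemma}\label{lefinite}
For $c<\frac75$ the set $\Nklt(cD)$ consists of vertices.
\end{lemma}
\begin{proof}
If the non-klt locus of an invariant boundary of degree less than $7$ is finite, it has at most $h^0(\OO(2))=15$ points, so it consists of vertices. Suppose that $\Nklt(cD)$ is infinite, and take the smallest such $c$. By Lemma~\ref{lenosurf} this set has dimension $1$. Let $C$ be its one-dimensional part, and put $d=\deg C$. The ideal $\JJ(cD)$ has finite colength in $\II_C$, so $\II_C(j)$ has no higher cohomology for $j\geq2$. It follows that $\chi(\OO_C(2))=h^0(\OO_C(2))\in\{10,15\}$. Also a general hyperplane section of $C$ imposes independent conditions on cubics, so $10\leq d\leq20$.

The union of the edges of two pentahedra has $\chi(\OO(2))=30$. So by Lemma~\ref{lesmall} all components of $C$ are $H$-invariant. Their geometric genera $g_i$ are positive, since $H$ has no fixed points. If $\delta_x$ are the delta invariants of the singular points of $C$, then
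$$0<2d-\chi(\OO_C(2))=\sum(g_i-1)+\sum\delta_x\leq30.$$

At a vertex on $C$ the embedding dimension is $4$, so $\delta_x\geq3$, and there are at least ten such vertices. This forces $g_i=1$ and $\delta_x=3$. But then $H$ acts freely on the normalization, so $C$ has at least five branches at $x$, and $\delta_x\geq4$. Hence $C$ contains no vertex.

Now $g_i\equiv1\pmod{25}$, while $g_i\leq15$ by Lemma~\ref{legenus} with $j=2$ and $t=0$. So $g_i=1$, and $C$ has a singular point $x$. By the minimality of $c$, the pair $(\PP^4,cD)$ is log canonical outside the vertices. Components of intersections of log canonical centers are such centers, and minimal centers are normal~\cite{Ka1}. Hence $x$ is a log canonical center. Let $\mathcal B$ be an invariant linear system whose base locus is the orbit of $x$. For $0<\eta'\ll\eta\ll1$, the boundary $(c-\eta')D+\eta\mathcal B$ has degree less than $7$ and a finite non-klt locus containing $x$. This is a contradiction.
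\end{proof}

\begin{propos}\label{prcan}
The pair $(\PP^4,D)$ is canonical for every mobile boundary $D$.
\end{propos}
\begin{proof}
First we show that $D$ has multiplicity at most $3$ at every vertex. Take two pentahedra in one orbit. The standard Cremona transformation attached to either of them permutes the vertices of the other and is a local isomorphism there. For a mobile system of degree $n$ with multiplicities $a_1,a_2$ at the two pentahedra, put $r_i=3n-5a_i$. The first transformation acts by
$$(n,r_1,r_2)\mapsto(n+r_1,\,-r_1,\,r_2+3r_1),$$
and the second acts symmetrically. If $r_1+r_2<0$, one of them lowers $n$ and keeps $r_1+r_2$ negative. This cannot continue forever, which proves the claim.

Suppose that $v$ is an exceptional divisorial valuation with log discrepancy $A$ over $\PP^4$ such that $v(D)>A-1$. By Proposition~\ref{prsurf} its center is not a surface, so $A\geq3$. If $A=3$, then $v$ is the multiplicity along a curve, contrary to Lemma~\ref{lecurve}. So $A\geq4$, and the center lies in $\Nklt(cD)$ for $c=A/v(D)<\frac43$. By Lemma~\ref{lefinite} it is a vertex $x$. If $A\geq6$, then $5c<6$, so the orbit of $x$ would have at most $h^0(\OO(1))=5$ points. If $A=4$, then $\mult_xD>3$. Thus $A=5$.

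So $v$ is obtained by blowing up $x$ and then a surface $Z$ in the exceptional $\PP^3$. Since $v(D)>4$ and $\mult_xD\leq3$, the proper transform of $D$ has multiplicity greater than $1$ along $Z$. Hence the orbit of $Z$ under the stabilizer of $x$ has degree at most $2$. The stabilizer acts irreducibly, so $Z$ is an irreducible quadric.

For $8/v(D)\leq c<2$, take a non-zero $f\in H^0(\JJ(cD)(5))$. It satisfies $v(f)\geq4$, and the same holds for the conjugates of $v$. Since $v(f)\leq\frac32\mult_xf$, the quintic has multiplicity at least $3$ at two pentahedra. By Lemma~\ref{letriple} its tangent cone at $x$ is a cone over a smooth cubic surface. So $v(f)=3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
The groups $\SL_2(\FF_3)$ and $\SL_2(\FF_5)$ contain $Q_8$, so Proposition~\ref{prcan} holds for all four groups. Superrigidity follows from the Noether--Fano inequality (see~\cite[Chapter 3]{CS3}).

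Let $G'\supset G$ be a finite subgroup of $\Cr_4(\CC)$. Choose a birational map $\beta\colon\PP^4\dashrightarrow X$ to a $G'$-Mori fiber space. The base is a point, since otherwise a relative $G$-minimal model program would contradict superrigidity. So $X$ is a terminal Fano variety. Let $\MM$ be the transform of a very ample system $|-nK_X|$, and choose $\lambda$ with $K_{\PP^4}+\lambda\MM\equiv0$.

On a common resolution $Y$, the divisor $K_Y+\lambda\MM_Y$ is equivalent to an effective divisor exceptional over $\PP^4$, by Proposition~\ref{prcan}. So its Iitaka dimension is $0$. Computing it on $X$ gives $\lambda=1/n$, and shows that its support contains all divisors exceptional over $X$. Hence $\beta$ contracts no divisors. If $\beta^{-1}$ contracted a $G$-invariant divisor $E\neq0$, the mobile system $|-nK_X-E|$ with $n\gg0$ would give a mobile boundary on $\PP^4$ with negative discrepancy along $E$. So $\beta$ is an isomorphism in codimension one between Fano varieties, hence an isomorphism, and $G'\subset\PGL_5(\CC)$.

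Finally, $N$ is a maximal finite subgroup of $\PGL_5(\CC)$ by the classification of primitive groups~\cite{Br}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
The five listed groups give superrigid actions by Theorem~\ref{th1} and~\cite[Theorem C]{CMS}. Conversely, let $\PP^4$ be $G$-birationally superrigid. Then $G$ is primitive by~\cite[Theorem A]{CMS}. By~\cite{Br} it is one of the eight groups from the introduction, or a subgroup of $S_6$ in the standard representation. The latter preserve a pencil of quartics and are excluded by~\cite[Lemma 2.4]{CMS}.

It remains to exclude $H\rtimes C_3$ and $H\rtimes C_6$. Such a group acts on the base of Shioda's surface through $C_3$, so it preserves a fiber $E$. This fiber is smooth, because $C_3$ preserves no pentahedron. The quadrics through $E$ define a $G$-birational map $\PP^4\dashrightarrow\PP^4$ which is not an isomorphism.
\end{proof}

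\end{document}
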